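\documentclass[runningheads]{llncs}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}

\begin{document}

\title{A Short Proof of the Crossing Lemma for Non-homotopic Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A multigraph drawn in the plane is {\em non-homotopic} if none of its edges can be deformed into another edge, or into a point, without sweeping over a vertex. Pach, Tardos, and T\'oth proved that such a drawing with $n>1$ vertices and $m>4n$ edges has at least $\frac{m^2}{24n}$ crossings. We give a short proof, with the same constants, in which their inductive surgery on the sphere is replaced by a single application of Euler's formula. We also simplify their construction with $O(\frac{m^2}{n}\log^2\frac mn)$ crossings, and we show that its order of magnitude is optimal for all $n>1$ and $m>4n$.
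\end{abstract}

\section{Introduction}

By the {\em crossing lemma} of Ajtai, Chv\'atal, Newborn, Szemer\'edi~\cite{ACNS82} and Leighton~\cite{L83}, a simple graph with $n$ vertices and $m>4n$ edges has $\Omega(m^3/n^2)$ crossings, no matter how it is drawn. Parallel edges, on the other hand, can be drawn side by side in any number. A version for multigraphs must therefore either depend on the edge multiplicities, as Sz\'ekely's does~\cite{Sz97}, or restrict the drawing; see~\cite{T25} for a survey. Pach, Tardos, and T\'oth~\cite{PTT} found that a very mild restriction is enough. We begin by recalling their setting.
\smallskip

In a {\em topological multigraph} $G=(V,E)$, the vertices are distinct points of the plane. Each edge $e$ is a continuous curve $f_e\colon[0,1]\to\RR^2$, considered up to reversal, with $f_e(t)\in V$ exactly for $t=0,1$. Loops are allowed. A {\em crossing} is an unordered pair of distinct elements $(e,t),(e',t')$ of $E\times(0,1)$ with $f_e(t)=f_{e'}(t')$. Here $e=e'$ is possible. We write ${\rm cr}(G)$ for the number of crossings.

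Two edges are {\em homotopic} if, suitably oriented, they are the curves $g(0,\cdot)$ and $g(1,\cdot)$ for a continuous map $g\colon[0,1]^2\to\RR^2$ such that $g(\cdot,0)$ and $g(\cdot,1)$ are constant and $g(s,t)\notin V$ for $0<s,t<1$. A loop homotopic in this sense to a constant curve is {\em trivial}. If $G$ has neither homotopic edges nor trivial loops, it is {\em non-homotopic}.

The main theorem of~\cite{PTT} is the following.

\begin{theorem}[\cite{PTT}]\label{main}
Let $n>1$ and $m>4n$. If $G$ is a non-homotopic topological multigraph with $n$ vertices and $m$ edges, then ${\rm cr}(G)\ge\frac1{24}\frac{m^2}{n}$.
\end{theorem}

The task is to show that at most $3n-3$ edges can be pairwise non-crossing, after which Tur\'an's theorem applies. This reduction is due to Pach, Tardos, and T\'oth, and we keep it. The difficulty is that edges may cross themselves in ways that no homotopy can undo. The original proof passes to the sphere, takes a minimal counterexample, cuts it along a simple closed piece of an edge, and repairs the two halves by adding vertices and edges. Cuts with at most one vertex on a side need separate arguments, in one of which an edge is redrawn in a possibly different homotopy class.

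We also use simple closed pieces of edges, but we treat all edges at once. {\em Stop every edge the first time it runs into itself.} The result is a plane graph, and the usual count of its faces gives exactly $3n-3$. There is no induction, nothing has to be repaired, and the truncated edges need not be non-homotopic.
\smallskip

Theorem~\ref{main} is complemented in~\cite{PTT} by an upper bound, proved there separately for $n=2$, $n=3$, and $n>3$. We obtain it from a single construction.

\begin{theorem}[\cite{PTT}]\label{upper}
Let $n>1$ and $m>4n$. Some non-homotopic topological multigraph with $n$ vertices and $m$ edges has at most $30\frac{m^2}{n}\log_2^2\frac mn$ crossings.
\end{theorem}

Let ${\rm cr}(n,m)$ be the least number of crossings in a non-homotopic topological multigraph with $n$ vertices and $m$ edges. It is also shown in~\cite{PTT} that ${\rm cr}(n,m)/m^2\to\infty$ for fixed $n$. Using circle packings and estimates for the number of closed geodesics, Hubard and Parlier~\cite{HP25} proved that, for $m\ge e^6n$,
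$${\rm cr}(n,m)\ge\frac{m^2}{512(n-1)}\left(\ln\frac mn-6\right)^2-\frac{m^2}{2}.$$
This determines the order of growth for fixed $n$, but the bound is positive only when $m/n$ is exponentially large in $\sqrt n$. Our last theorem has a smaller error term, and it is proved by a direct count.

\begin{theorem}\label{sharp}
For all $n>1$ and $m>4n$, we have
$${\rm cr}(n,m)\ge\frac{m^2}{2\pi^2(n-1)}\left(\ln\frac mn-1\right)^2-\frac{m^2}{n}.$$
\end{theorem}

By Theorem~\ref{main}, the term $m^2/n$ is at most $24\,{\rm cr}(n,m)$. Since $\ln 4>1$, the three theorems together give
$${\rm cr}(n,m)=\Theta\left(\frac{m^2}{n}\log^2\frac mn\right)\qquad\mbox{for all }n>1,\ m>4n,$$
with absolute implied constants. To our knowledge, this uniform estimate is new.
\smallskip

Theorems~\ref{main}, \ref{upper}, and \ref{sharp} are proved in Sections~2, 3, and 4, respectively. The three sections are independent of one another.

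\section{Lassos---Proof of Theorem~\ref{main}}

We need two textbook facts about a multigraph drawn in the plane without crossings; see, e.g.,~\cite{MT01}. Call a bounded face a {\em cell} if it has no holes.

First, if there are $N\ge1$ vertices and $M$ edges, then {\em there are at least $M-N+1$ cells}. Indeed, with $c$ components, Euler's formula gives $M-N+c$ bounded faces. Each component makes a hole in just one face, and at least one of these holes is in the unbounded face.

Second, a cell is the image of the open unit disc under a continuous map of the closed disc that takes the unit circle to the boundary walk of the cell. Hence, {\em if the boundary walk is split into two paths, then either can be deformed into the other through the cell}, with the endpoints fixed. One of the two paths may be constant.
\smallskip

Following~\cite{PTT}, we call a topological multigraph {\em loose} if all of its crossings are self-crossings.

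\begin{lemma}\label{loose}
Let $G$ be a loose non-homotopic multigraph with $n\ge1$ vertices, $m$ edges, and finitely many crossings. Then $m\le3n-3$.
\end{lemma}

\noindent{\bf Proof.}
If $f_e(a)=f_e(b)$ for some $0<a<b<1$, and omitting the piece $f_e|_{[a,b]}$ does not change the homotopy class of $e$, then omit it. This keeps $G$ loose and non-homotopic and lowers the number of crossings. So we may assume that no edge has such a {\em superfluous} piece.

Follow each self-crossing edge from one of its ends until it first returns to a point already visited. Put a new vertex there, and erase the rest of the edge. What remains is a {\em lasso}: a simple path, its {\em stem}, followed by a simple loop, its {\em ring}. Edges without self-crossings are left intact, and they also count as stems. We obtain a drawing without crossings that has $m$ stems and as many rings as new vertices. Thus, it has at least $m-n+1$ cells.

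We claim that the boundary walk of every cell passes along stems at least three times. Consider a lasso with stem $\sigma$ and ring $\rho$. On one side of the ring, the boundary walk is $\rho$ alone. On the other side, it runs through $\sigma\rho\sigma^{-1}$, using both sides of the stem. Hence, a cell violating the claim is bounded by one of the following walks.
\begin{enumerate}
\item {\em A ring $\rho$.} Then $\rho$ can be contracted through the cell, so it is superfluous.
\item {\em A lasso $\sigma\rho\sigma^{-1}$.} Then $\sigma\rho$ can be deformed into $\sigma$ through the cell, so $\rho$ is again superfluous.
\item {\em One intact edge.} Then this edge is a trivial loop.
\item {\em Two intact edges.} Then they are homotopic. (They are distinct, as the boundary of a bounded face contains a cycle, and an edge of a cycle has different faces on its two sides.)
\end{enumerate}
A cell contains no vertex of $G$, so all of these deformations are permitted, and each case is a contradiction. This proves the claim. The stems have $2m$ sides in total, so $3(m-n+1)\le2m$, that is, $m\le3n-3$. \hfill$\Box$
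\medskip

\noindent{\bf Proof of Theorem~\ref{main}.}
We may assume that ${\rm cr}(G)$ is finite. Form a graph on $E(G)$ in which two distinct edges are adjacent if they cross. By Lemma~\ref{loose}, its independent sets have fewer than $3n$ elements. Tur\'an's theorem~\cite{Tu41} says that a graph with $m$ vertices and independence number at most $\alpha$ has at least $\frac{m^2}{2\alpha}-\frac m2$ edges. As $m>4n$, we get
$${\rm cr}(G)\ge\frac{m^2}{6n}-\frac m2>\frac{m^2}{6n}-\frac{m^2}{8n}=\frac{m^2}{24n}.\eqno\Box$$

\noindent{\bf Remark.} If trivial loops are permitted, there is at most one at each vertex. Taking $\alpha=4n$, we obtain ${\rm cr}(G)\ge\frac{m^2}{40n}$ for $m>5n$, which is the form stated in~\cite{T25}.

\section{Zigzags---Proof of Theorem~\ref{upper}}

As in~\cite{PTT}, we take disjoint copies of a small example whose edges are described by words of logarithmic length. Our words are essentially the left--right sequences of Hubard and Parlier~\cite{HP25}, drawn with one straight segment per letter.

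\begin{lemma}\label{zigzag}
For every $h\ge1$, two vertices can be joined by $2^h$ pairwise non-homotopic polygonal edges in general position, each with at most $h+4$ segments.
\end{lemma}

\noindent{\bf Proof.}
The vertices $u=(0,0)$ and $v=(1,0)$ cut the $x$-axis into three open intervals, called $L$, $I$, $R$ from left to right. A word in these letters is {\em reduced} if neighboring letters differ. Take the $2^h$ reduced words of length $h+1$ that start with $R$, and append an $L$ to those not ending in $L$. For each resulting word $w$, draw an edge as follows. Go from $u$ into the upper half-plane. Then zigzag between the two half-planes, using one segment to cross each interval listed in $w$. Finally, go to $v$. The bends can be chosen in general position.

For a path in $\RR^2\setminus\{u,v\}$ with fixed endpoints off the axis, the sequence of intervals crossed is a homotopy invariant, when read in the group $\langle L,I,R\mid L^2=I^2=R^2=1\rangle$. Every element of this group is given by a unique reduced word. Suppose that $g$ is a homotopy between the edges with words $w$ and $w'$. For small $\varepsilon>0$, the paths $g(\cdot,\varepsilon)$ and $g(\cdot,1-\varepsilon)$ stay close to $u$ and $v$, respectively. Hence $w'=awb$, where $a$ is a reduced word in $L,I$, and $b$ is a reduced word in $I,R$. No cancellation occurs in $awb$. As $w'$ starts with $R$ and ends with $L$, both $a$ and $b$ are empty, and $w=w'$. \hfill$\Box$
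\medskip

\noindent{\bf Proof of Theorem~\ref{upper}.}
Distribute $m$ edges as evenly as possible among $\lfloor n/2\rfloor$ disjoint pairs of vertices. Each pair receives at most $3m/n$ edges: it receives $m$ if $n\le3$, and at most $\frac{5m}{2n}+1$ otherwise. Draw these parts far from one another, using Lemma~\ref{zigzag} with $h=\lceil\log_2\frac{3m}{n}\rceil$. Since $\log_2\frac mn>2$, we have $h+4<\log_2\frac mn+6.6<4.3\log_2\frac mn$. Two segments cross at most once, so the number of crossings is at most
$$\frac12\cdot m\cdot\frac{3m}{n}\,(h+4)^2<30\,\frac{m^2}{n}\log_2^2\frac mn.\eqno\Box$$

\section{Fans and Partitions---Proof of Theorem~\ref{sharp}}

Edges that leave a vertex together must eventually part. We record the triangle of a fixed triangulation in which this happens, and we show that many partings in the same triangle force many crossings.

Several ingredients have precedents. Przytycki~\cite{P15} counted simple arcs using the ideal triangles between consecutive arcs at a puncture. Detecting a crossing at the place where two curves diverge is a standard technique; see Cohen and Lustig~\cite{CL87}. Sorting curves by where they come from, and recording where they turn next, was suggested by the Burrows--Wheeler transform~\cite{BW94}. For related bounds on entropy and on the number of multicurves in terms of self-intersections, see Torkaman~\cite{To26} and Parlier~\cite{Pa26}.

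We start with a consequence of the classical estimate for the partition function (cf.~\cite[Chapter~14]{A76}).

\begin{lemma}\label{partition}
Let $b_1,c_1,\dots,b_s,c_s$ be positive integers, and let $N=\sum_{i\le j}b_ic_j$. Then
$$\sum_{i=1}^s\ln\binom{b_i+c_i}{b_i}\le\pi\sqrt{2N/3}.$$
\end{lemma}

\noindent{\bf Proof.}
We may assume that $s\ge1$. The product of the binomial coefficients counts the words made of $s$ consecutive blocks, where the $i$th block has $b_i$ letters $B$ and $c_i$ letters $C$. For each $B$ in such a word, write down how many $C$'s follow it. These numbers are non-increasing, their sum is at most $N$, and they determine the word. So the product is at most the total number of partitions of $0,1,\dots,N$. For every $t>0$, this number is at most $e^{tN}\prod_{a\ge1}(1-e^{-ta})^{-1}$, whose logarithm is
$$tN+\sum_{l\ge1}\frac1{l(e^{tl}-1)}\le tN+\frac{\pi^2}{6t}.$$
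Choose $t=\pi/\sqrt{6N}$. \hfill$\Box$
\medskip

From now on, $G$ is a non-homotopic multigraph with $n>1$ vertices and $m>4n$ edges. We use the following standard picture of the universal cover of $S=\RR^2\setminus V$. The cover is the open unit disc $D$, and its deck group $\Gamma$ consists of M\"obius transformations.
\begin{itemize}
\item The disc has a $\Gamma$-invariant tiling by ideal hyperbolic triangles, whose adjacency graph is a 3-regular tree. The group acts freely on the triangles, with $2(n-1)$ orbits.
\item The corners of the triangles lie on $\partial D$ and are called {\em cusps}. Their orbits correspond to the points of $V\cup\{\infty\}$. The stabilizer of each cusp is generated by a parabolic transformation.
\item Every vertex has arbitrarily small punctured neighborhoods whose preimage is a disjoint union of round discs, one touching $\partial D$ at each cusp of the corresponding orbit.
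\end{itemize}
To obtain this picture, apply a homeomorphism of the plane taking $V$ to $\{0\}\cup\{z\in\CC:z^{n-1}=1\}$. Then $z\mapsto z^{n-1}$ makes $S$ an $(n-1)$-fold cover of $\CC\setminus\{0,1\}$. The universal cover of the latter is given by the modular function, and the triangles are the lifts of the upper and lower half-planes~\cite[Chapter~7]{Ah79}.

A {\em lift} will mean a lift to $D$ of the interior of one of the $2m$ oriented edges of $G$. It converges to a cusp at each end.

\begin{lemma}\label{lifts}
The initial and the final cusp of a lift are distinct, and they determine the lift.
\end{lemma}

\noindent{\bf Proof.}
Let $\alpha$ and $\beta$ be lifts with the same initial cusp and the same final cusp. Then $(1-s)\alpha(t)+s\beta(t)$ projects to a homotopy between the corresponding edges. It is continuous at the vertices because round discs are convex. The same formula with a constant $\beta$ shows that a lift with equal endpoints would come from a trivial loop. This proves the first assertion.

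As $G$ is non-homotopic, $\alpha$ and $\beta$ come from the same edge, so some $\gamma\in\Gamma$ takes $\alpha$ to $\beta$ or to its reverse. If $\gamma$ swapped the two endpoints, it would have a fixed point in $D$, which is impossible. So it fixes both. A parabolic transformation has only one fixed point, hence $\gamma$ is the identity and $\alpha=\beta$. \hfill$\Box$
\medskip

A {\em frame} is a triangle of the tiling with its corners labeled $p,q,r$ counterclockwise. It divides $\partial D$ into the half-open arcs $A=[p,q)$, $B=[q,r)$, and $C=[r,p)$. Fix a set $\mathcal F$ of $6(n-1)$ frames, one from each orbit.

Each cusp $x$ determines an end of the tree of triangles: always leave the current triangle through the side whose half-open arc contains $x$. Different cusps give different ends, because sides of the tiling cut off arbitrarily short arcs of the form $[x,q)$. Three distinct ends of a tree lie in three different directions from exactly one node. Therefore:
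\begin{quote}
$(*)$ If $v,x,y$ are distinct cusps in counterclockwise order, then exactly one frame has $v\in A$, $x\in B$, and $y\in C$.
\end{quote}
Call a quadruple $(v,v',x,y)$ of distinct cusps, in counterclockwise order, {\em good} if there are lifts from $v$ to $x$ and from $v'$ to $y$, and some frame has $v,v'\in A$, $x\in B$, and $y\in C$. By $(*)$, this frame is unique.

\begin{lemma}\label{good}
The good quadruples form at most $2\,{\rm cr}(G)$ orbits under $\Gamma$.
\end{lemma}

\noindent{\bf Proof.}
The two lifts of a good quadruple have alternating endpoints, so they meet in $D$. A meeting point projects to a crossing of $G$, and this crossing determines the unordered pair of unoriented lifts up to the action of $\Gamma$.

It remains to show that each such pair comes from at most two good quadruples. The candidates are the four cyclic shifts of one quadruple. Suppose that two consecutive shifts, $(v,v',x,y)$ and $(v',x,y,v)$, are good, and let $A$ and $A'$ be the first arcs of their frames. Then $v\in A\setminus A'$, $v'\in A\cap A'$, $x\in A'\setminus A$, and $y\notin A\cup A'$. But sides of the tiling do not cross, so $A$ and $A'$ are nested, are disjoint, or cover $\partial D$. This is a contradiction. \hfill$\Box$
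\medskip

\noindent{\bf Proof of Theorem~\ref{sharp}.}
Set $d=\lceil2m/n\rceil$. For each vertex $u$, choose a corresponding cusp $v$ and a half-open arc $J$ whose images under the stabilizer of $v$ partition $\partial D\setminus\{v\}$. The lifts from $v$ to $J$ correspond bijectively to the $\deg(u)$ oriented edges leaving $u$. By Lemma~\ref{lifts}, their final cusps are distinct. Order them along $J$, and divide them into $\lceil\deg(u)/d\rceil$ nonempty groups of at most $d$ consecutive lifts. Altogether we get $k\le n+2m/d\le2n$ groups, whose sizes $d_1,\dots,d_k$ add up to $2m$.

A {\em fan} is the image of a group under an element of $\Gamma$. The common initial cusp of its lifts is its {\em apex}, and their final cusps are its {\em tips}. By construction, $\Gamma$ acts freely on the fans, and different fans with apex $v$ have their tips in disjoint subarcs of $\partial D\setminus\{v\}$.

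A frame {\em splits} a fan if the apex is in $A$, and there are $b\ge1$ tips in $B$ and $c\ge1$ tips in $C$. In the tree of triangles, consider the paths from the apex to the tips of the $l$th group. They form a binary tree whose branching nodes correspond to the splitting frames. At each of these nodes, $b+c$ paths divide into $b$ and $c$. Taking the product and the sum over these frames, we have
\begin{equation}\label{telescope}
\prod\frac{(b+c)!}{b!\,c!}=d_l!\qquad\mbox{and}\qquad\sum bc=\binom{d_l}2,
\end{equation}
because the product telescopes and any two paths part exactly once.
\smallskip

Now we count frame by frame. Consider the pairs consisting of a frame and a fan split by it. Each orbit of such pairs has exactly one member whose fan is one of the $k$ groups, and exactly one member whose frame is in $\mathcal F$. In particular, a frame $F\in\mathcal F$ splits only finitely many fans. Their apexes are distinct, since for a given apex only one fan can have tips in both $B$ and $C$. List these fans in the counterclockwise order of their apexes along $A$. Let the $i$th one have $b_i$ tips in $B$ and $c_i$ tips in $C$, and put $N_F=\sum_{i\le j}b_ic_j$.

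For $i<j$, a tip of the $i$th fan in $B$ and a tip of the $j$th fan in $C$ form a good quadruple with the two apexes. A good quadruple determines its frame, so all quadruples obtained in this way from frames in $\mathcal F$ lie in different orbits. Thus, Lemma~\ref{good} bounds the terms with $i<j$, while (\ref{telescope}) accounts for those with $i=j$:
\begin{equation}\label{total}
\sum_{F\in\mathcal F}N_F\le2\,{\rm cr}(G)+\sum_{l=1}^k\binom{d_l}2\le2\,{\rm cr}(G)+m(d-1)\le2\left({\rm cr}(G)+\frac{m^2}{n}\right).
\end{equation}
On the other hand, Lemma~\ref{partition}, the product formula in (\ref{telescope}), and the convexity of $x\ln x$ give
$$\sum_{F\in\mathcal F}\pi\sqrt{2N_F/3}\ \ge\ \sum_{l=1}^k\ln d_l!\ \ge\ \sum_{l=1}^kd_l(\ln d_l-1)\ \ge\ 2m\left(\ln\frac mn-1\right)>0,$$
where we used $k\le2n$. By the Cauchy--Schwarz inequality and (\ref{total}),
$$4m^2\left(\ln\frac mn-1\right)^2\le\frac{2\pi^2}{3}\cdot6(n-1)\sum_{F\in\mathcal F}N_F\le8\pi^2(n-1)\left({\rm cr}(G)+\frac{m^2}{n}\right).$$
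Dividing by $8\pi^2(n-1)$ completes the proof. \hfill$\Box$

\end{document}
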